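\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\len}{\operatorname{len}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Multiscale inference for the modes of a multivariate density at the exact optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper develops multiscale tests for the monotonicity of a density on $\R^d$, together with confidence sets for all of its modes. The error probability is controlled simultaneously, for every density and every sample size. Eckle et al.\ (2018) localize nearly rotationally symmetric modes at the rate $n^{-1/(d+4)}$ up to a logarithmic factor. We remove this factor, the symmetry assumption and the need to tune the procedure to the mode. More generally, we determine the attainable accuracy for every bounded mode with convex level sets, without any smoothness or growth condition. The new confidence set lies in an arbitrarily small enlargement of an explicit level set of the density. A lower bound shows that this level set is optimal up to a constant factor in the sample size.
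\end{abstract}

\noindent Keywords and Phrases: multiple tests, modes, multivariate density, adaptive confidence sets\\
AMS Subject Classification: 62G07, 62G10, 62G15, 62G20

\section{Introduction}

Many measurement problems ask for the position of a peak together with a statement of its accuracy. In X-ray astronomy, for instance, a point source appears as a local maximum of the density of the recorded photon positions [see Eckle et al.\ (2018)]. Usually neither the number of peaks nor their shape is known. The statistical task is then to localize all modes of a density $f$ on $\R^d$ as precisely as the sample permits, with a guaranteed error probability.

In the univariate case, D\"umbgen and Walther (2008) give simultaneous confidence statements about increases and decreases of $f$. These localize a non-degenerate mode with precision $(\log(n)/n)^{1/5}$. Doss and Wellner (2019) construct asymptotic confidence intervals for the mode of a log-concave density. Paul and Kuchibhotla (2025) obtain finite sample confidence sets for the mode $x_0$ of a unimodal density, and extend the coverage statement to several dimensions. For $d=1$ and $f(x_0)-f(y)\asymp|y-x_0|^\beta$ they state the rate $n^{-1/(2\beta+1)}$ up to a logarithmic factor. For $\beta\ge1$, given a rate-optimal pilot estimator, they state it up to an arbitrarily slowly diverging factor. Cai et al.\ (2023) construct confidence intervals for the minimizer of a univariate convex regression function which are optimal for each individual function.

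For multivariate densities, sharp results mainly concern point estimation [see Tsybakov (1990), Klemel\"a (2005), Dasgupta and Kpotufe (2014) and Henneuse (2024)]. In particular, Arias-Castro et al.\ (2022) show that a global mode with the above power behaviour can be estimated at the minimax rate $n^{-1/(2\beta+d)}$ without knowing $\beta$. Genovese et al.\ (2016) split the sample to assess the significance of the modes of a kernel estimator. The work closest to ours is Eckle et al.\ (2018), where monotonicity is tested simultaneously on a family of wedges. The main theorem there localizes a mode on a grid of mesh size $\log(n)(\log(n)/n)^{1/(d+4)}$. It requires that $f$ is almost rotationally symmetric about the mode and that the tuning constants exceed a bound depending on $f$. Eckle et al.\ (2017) treat deconvolution with asymptotic error control. They keep the symmetry assumption and obtain a power of $\log(n)/n$.

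The aim of this paper is to remove these losses and to identify the accuracy that can actually be attained. We construct a single procedure, which uses no information about $f$ and has three properties.
\begin{enumerate}
\item It tests the hypotheses of Eckle et al.\ (2018) on all wedges at once, with finite sample error control. Under their assumption, and also whenever the Hessian is negative definite, it detects and localizes the mode at the exact rate $n^{-1/(d+4)}$ (Theorem \ref{T:rate}).
\item For every bounded mode with convex level sets, it confines the mode to an arbitrarily small enlargement of an explicit \emph{critical level set} of $f$ (Theorem \ref{T:main}). This result is non-asymptotic.
\item The critical level set cannot be improved, except for a constant factor in the sample size (Theorem \ref{T:lower}). For log-concave modes this holds at each individual density.
\end{enumerate}

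The construction borrows several ideas. Deducing shape statements from a confidence region for the whole function follows Donoho (1988) and Davies et al.\ (2009). Weights for multiple tests are learned from part of the sample in Rubin et al.\ (2006), and Paul and Kuchibhotla (2025) also split the sample. Our choice of scale is a relative of the method of Lepski (1990). The lower bound uses a second moment computation for random paths in a tree, as in Arias-Castro et al.\ (2008). The main new ingredient is a calibration which charges each local test for its distance from a data-driven ellipsoid, namely the largest one on which $f$ could be maximal and flat.

Section \ref{sec2} reviews the tests on wedges and introduces the calibration. Section \ref{sec3} defines the procedure and states the main results. Lower bounds and examples are given in Section \ref{sec4}, and Section \ref{sec5} contains the proofs.

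\section{Local inference about a density}\label{sec2}

Let $X_1,\dots,X_{2n}$ be independent with density $f$. We write $N'(A)$ and $N(A)$ for the number of observations in $A$ from the first and from the second half of the sample. A function $g\ge0$ is identified with the measure $g(A)=\int_Ag$. The volume of $A$ is $|A|$, and $B(x,r)$ is a closed Euclidean ball.

\subsection{Multiscale inference on wedges revisited}\label{sec21}

\begin{definition}
(1) Let $\xi,\xi_1,\dots,\xi_{d-1}$ be an orthonormal basis. The \emph{wedge} with vertex $x$, direction $\xi$, length $l$ and angle $\vp$ is
\[
K=\big\{y:\ 0<\langle y-x,\xi\rangle\le l,\ \ |\langle y-x,\xi_i\rangle|\le\tan(\vp)\langle y-x,\xi\rangle\text{ for all }i\big\}.
\]
A function is \emph{increasing} (\emph{decreasing}) \emph{on $K$} if it is non-decreasing (non-increasing) along every segment from $x$ to a point of $K$.

(2) A point $x$ of a convex set $W$ is a \emph{mode of $g$ on $W$} if $g$ is non-increasing along every segment from $x$ to a point of $W$. The set of these points is $M(g,W)$.
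\end{definition}

Eckle et al.\ (2018) use wedges with $l=C_1\log(n)(\log(n)/n)^{1/(d+4)}$ and $\vp=C_2/(2\log n)$. They call a mode $x_0$ detected if the hypothesis ``$f$ is increasing on $K$'' is rejected for all their wedges which have a vertex at distance between $l$ and $(\log n)^{5/2}l$ from $x_0$ and point away from $x_0$, up to an angle $O(1/\log n)$. Their Theorem 3.3 (in the numbering of the arXiv version) assumes that $f(x_0)>0$ and that, near $x_0$,
\begin{equation}\label{sym}
f(y)=(1+g_0(y))f_0(\|y-x_0\|),\qquad f_0'(r)\le-c_0r(1+o(1)).
\end{equation}
Here $f_0$ and $g_0$ are differentiable, $c_0>0$, $g_0(x_0)=0$ and $\nabla g_0(y)=o(\|y-x_0\|^{1+a})$ for some $a>0$. It concludes that $x_0$ is detected with probability tending to one, provided that $C_1^{d+4}C_2^{d-1}$ exceeds a certain multiple of $f(x_0)/c_0^2$. Condition \eqref{sym} excludes every normal density whose covariance matrix is not a multiple of the identity.

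\subsection{Assumptions and geometrical preparations}

No assumption on $f$ is needed for the error control. The accuracy is studied under the following condition on a convex body $W$, with a constant $\lambda\ge1$.
\begin{itemize}
\item[(A)] There are $x_0\in W$ and $h:W\to[0,H]$ with $h(x_0)=H>0$ such that the level sets $L_t=\{y\in W:h(y)\ge t\}$ are closed and convex, $H|W|\le\lambda f(W)$, and
\[
f(y)\le h(y)\le f\big(x_0+(y-x_0)/\lambda\big)\qquad(y\in W).
\]
\end{itemize}
The basic case is $h=f$. Every density which is bounded and has positive mass and closed convex level sets on $W$ satisfies (A), with $\lambda=H|W|/f(W)$. Explicit rates are stated under a second condition, in which $\beta>0$.
\begin{itemize}
\item[(B$_\beta$)] $f$ is continuous and positive at $x_0$ and differentiable at all $y\ne x_0$ near $x_0$. There are $c_0>0$ and $\vp_0\in(0,\frac\pi2)$ such that $\langle\nabla f(y),\xi\rangle\le-c_0\|y-x_0\|^{\beta-1}$ for these $y$ and all unit vectors $\xi$ with $\mathrm{angle}(\xi,y-x_0)\le\vp_0$.
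\end{itemize}
By the product rule, \eqref{sym} implies (B$_2$). Expanding $\nabla f$ shows that (B$_2$) also holds, with small $\vp_0$, at every critical point with negative definite Hessian.

Ellipsoids are closed and non-degenerate. Let $E[s]$ be the dilation of the ellipsoid $E$ by the factor $s$ about its centre, and put
\[
\rho(E,F)=\log\min\{s\ge1:\ E\subset F[s],\ F\subset E[s]\}.
\]
This is an affine invariant metric (Lemma \ref{L:geo}). We fix a maximal family $\cE$ of ellipsoids whose pairwise distances exceed $\log(3/2)$. It is countable.

\begin{definition}
(1) A \emph{chain} is a finite sequence $\gamma=(G_1,\dots,G_J)$ of pairwise disjoint members of $\cE$. Its \emph{length from an ellipsoid $E=G_0$} is
\[
\len(E,\gamma)=\sum_{j=1}^J\big(1+\rho(G_{j-1},G_j)\big).
\]
(2) For measures $\mu,\nu$ let $\delta_\gamma(\mu,\nu)^2=\sum_{G\in\gamma}\delta_G(\mu,\nu)^2$, where
\[
\delta_G(\mu,\nu)=\sup\Big\{\big|\sqrt{\mu(G)+\mu(A)}-\sqrt{\nu(G)+\nu(A)}\big|:\ A\subset G\text{ an ellipsoid}\Big\}.
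\]
\end{definition}

Each $\delta_\gamma$ satisfies the triangle inequality, and it does not increase when the same measure is added to $\mu$ and $\nu$. Moreover, $\len(E,\gamma)\le\len(F,\gamma)+\rho(E,F)$.

\subsection{A locally calibrated confidence region}

\begin{theorem}\label{T:band}
There is a constant $\kappa=\kappa(d)$ with the following property. For an ellipsoid $E$ and $u>0$, let $\cF(E,u)$ be the set of all densities $g$ such that
\[
\delta_\gamma(N,ng)^2\le\kappa\big(\len(E,\gamma)+u\big)\quad\text{for all chains }\gamma .
\]
Then $\PP(f\in\cF(E,u))\ge1-e^{-u}$ for every density $f$ and every $n$.
\end{theorem}

We call $E$ the \emph{anchor}. For sets of about the same position, size and shape as the anchor, the critical values do not grow with $n$. For a fixed anchor and a ball of radius $n^{-1/(d+4)}$, they are of order $\log n$. The anchors therefore have to be learned from the data.

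\section{Global inference on monotonicity and modes}\label{sec3}

\subsection{Choice of the anchors}

Fix a countable family of convex bodies $W$, called \emph{windows}, and weights $\pi(W)>0$ with sum at most one. We require that the family contains the cubes $2^{-j}(z+[-1,1]^d)$ for $j\in\mathbb Z$ and $z\in\mathbb Z^d$.

\begin{definition}\label{D:flat}
Let $W$ be a window, let $p,b,w$ be positive integers, and let $\sigma$ be the constant function $N'(W)/|W|$. An ellipsoid $E\in\cE$ with $E\subset W$ is \emph{plausibly flat} if there is a non-negative $g\in L^1(W)$ such that
\begin{itemize}
\item[(i)] for every $x\in E$, we have $g(x+(y-x)/p)\ge g(y)$ for almost all $y\in W$;
\item[(ii)] $\delta_\gamma(N'+\sigma,ng+\sigma)^2\le b(\len(E,\gamma)+w)$ for all chains $\gamma$ in $W$.
\end{itemize}
\end{definition}

Let $\hat E(W,p,b,w)$ be a plausibly flat ellipsoid of maximal volume, or the unit ball if there is none. The maximum is attained by Lemma \ref{L:geo}(ii),(iii). This anchor receives the weight $2^{-p-b-w-1}\pi(W)$.

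Let $\hat B(W)$ maximize $N'$ among the balls of radius $n^{-1/(d+4)}$ with rational centre in $W$, as in Chernoff (1964). This auxiliary anchor receives the weight $\pi(W)/2$. It plays no role in Theorem \ref{T:main}.

Ties are broken by a fixed enumeration. Plausible flatness is the projection of a Borel condition on the data and $g$, so all anchors are universally measurable. Lower bounds on probabilities refer to inner probability where necessary.

\subsection{Regions of monotonicity and confidence sets for modes}

Enumerate the anchors as $\hat E_1,\hat E_2,\dots$, with weights $\omega_1,\omega_2,\dots$. For $\alpha\in(0,1)$ and any convex set $W$ define
\[
\hat\cF=\bigcap_i\cF\Big(\hat E_i,\log\frac1{\alpha\omega_i}\Big),\qquad
\hat M(W)=\bigcup_{g\in\hat\cF}M(g,W).
\]
The hypothesis that $f$ is increasing (decreasing) on a wedge, or on a part of a wedge, is rejected if no $g\in\hat\cF$ has this property.

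\begin{theorem}\label{T:level}
For every density $f$ and every $n$, with probability at least $1-\alpha$ no true hypothesis is rejected and $M(f,W)\subset\hat M(W)$ for all convex sets $W$.
\end{theorem}

\subsection{Mode detection}

Assume (A). For $0\le t\le s\le H$ put
\[
V(t)=|L_t|,\qquad I(t,s)=\frac1H\int_W\big(\min(h,s)-t\big)_+^2 .
\]
Thus $I(t,s)$ measures the information, per observation, in the part of the peak between the heights $t$ and $s$. It is to be compared with the cost $\log(V(t)/V(s))$ of searching for $L_s$ inside $L_t$.

\begin{definition}\label{D:crit}
Let $m,u>0$. A level $t\in[0,H]$ is \emph{$(m,u)$-hidden} if
\[
m\,I(t,s)\le u+\log\frac{V(t)}{V(s)}\qquad\text{for all }s\in(t,H]\text{ with }V(s)>0 .
\]
The \emph{critical level set} $L(m,u)$ is the set $L_t$ for the smallest hidden level $t$.
\end{definition}

A smallest hidden level exists, because $H$ is hidden and the property passes to decreasing limits. For a convex set $S$ write $S^\ve=S+\ve(S-S)$. The following theorem is the main result.

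\begin{theorem}\label{T:main}
For $\lambda\ge1$ and $\ve\in(0,1]$ there is a constant $C=C(d,\lambda,\ve)$ with the following property. If (A) holds on a window $W$, then for all $n\ge1$ and all $u\ge1+\log\frac1{\alpha\pi(W)}$,
\[
\PP\big(\hat M(W)\subset L(n/C,u)^\ve\big)\ge1-3e^{-u}.
\]
\end{theorem}

The procedure does not depend on $\lambda$, $\ve$ or $u$. The next theorem gives explicit rates. Under (B$_\beta$), we call a wedge $K$ with vertex $x\ne x_0$ \emph{outward} if $\mathrm{angle}(y-x,x-x_0)\le\vp_0$ for all $y\in K$.

\begin{theorem}\label{T:rate}
Assume (B$_\beta$) and let $r_n=n^{-1/(2\beta+d)}$.
\begin{itemize}
\item[(i)] For every sufficiently small window $W$ with $x_0$ in its interior, we have $x_0\in M(f,W)$ and $\sup_{x\in\hat M(W)}\|x-x_0\|=O_\PP(r_n)$.
\item[(ii)] Suppose that $\beta=2$, or that $f(x_0)-f(y)=O(\|y-x_0\|^\beta)$. Then there is $r_0>0$, and for each $\eta>0$ a constant $C$, such that the following holds with probability at least $1-\eta$ for all large $n$. The hypothesis that $f$ is increasing is rejected on every outward wedge with $r:=\|x-x_0\|\in[r_n,r_0]$, $l\le r$, $\vp\le\pi/4$ and
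\begin{equation}\label{wedge}
\Big(\frac r{r_n}\Big)^{2\beta+d}\Big(\frac lr\Big)^{d+2}\vp^{d-1}\ \ge\ C\Big(1+\log\frac r{r_n}+\log\frac r{l\vp}\Big).
\end{equation}
\end{itemize}
\end{theorem}

For fixed $l/r$ and $\vp$, condition \eqref{wedge} holds as soon as $r/r_n$ exceeds a constant. So under \eqref{sym}, and at every mode with negative definite Hessian, detection takes place at distance of order $n^{-1/(d+4)}$.

For $\beta=2$ and the wedges of Section \ref{sec21}, the left side of \eqref{wedge} is at least of order $(\log n)^6$ and the right side is $O(\log\log n)$. Hence the present tests satisfy the conclusion of Theorem 3.3 of Eckle et al.\ (2018) for all $C_1,C_2>0$.

For $d=1$, correct rejections on two wedges pointing away from each other prove that a continuous density has a local maximum between their outer ends. Part (ii) therefore also removes the logarithm from the localization rate of D\"umbgen and Walther (2008).

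The windows of the modes need not be known. For $r>0$ let $M_r=\{x:x\in M(f,B(x,r))\}$ and $\hat M_r=\{x:x\in\hat M(B(x,r))\}$. By Theorem \ref{T:level}, $M_r\subset\hat M_r$ for all $r$ with probability at least $1-\alpha$.

\begin{corollary}\label{C:all}
Let $f$ be continuous and $S$ compact. Suppose that $M_r\cap S=\{x_1,\dots,x_J\}$ and that (B$_{\beta_j}$) holds at $x_j$. For each $\eta>0$ there is $C$ such that, for large $n$,
\[
\PP\Big(\hat M_r\cap S\subset\bigcup_{j=1}^JB\big(x_j,Cn^{-1/(2\beta_j+d)}\big)\Big)\ge1-\eta .
\]
\end{corollary}

\section{Optimality in finite samples}\label{sec4}

\subsection{Lower bounds}

Let $\tilde M$ be a random set based on $X_1,\dots,X_{2n}$, with $\{x\in\tilde M\}$ jointly (universally) measurable. We call it \emph{honest on $W$} if $\PP_g(x\in\tilde M)\ge1-\alpha$ whenever the density $g$ has closed convex level sets on $W$ and $x$ is its only maximizer there. This is much less than Theorem \ref{T:level} provides for $\hat M(W)$.

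\begin{theorem}\label{T:lower}
Let (A) hold with $h=f$, and let $\tilde M$ be honest on $W$. Put $u=1+\log(1/\alpha)$ and $C=300\lambda/\eta^2$, where $\eta\in(0,1)$.
\begin{itemize}
\item[(i)] Let $L=L(Cn,u)$. There is a density $\tilde f$, equal to $f$ outside $L$, whose level sets on $W$ are closed and convex with the same volumes $V(t)$, such that
\begin{equation}\label{low}
\EE_{\tilde f}\,|\tilde M\cap L|\ge(1-\alpha-\eta)|L| .
\end{equation}
\item[(ii)] If $CnI(t,H)\le u$, then \eqref{low} holds for $L=L_t$ and $\tilde f=f$.
\item[(iii)] If $f$ is log-concave on $W$, then (i) holds with $\tilde f=f$ and a larger constant $C(d,\lambda,\eta)$.
\end{itemize}
\end{theorem}

Definition \ref{D:crit} gives $L(m,au)\subset L(m/a,u)$ for $a\ge1$. Also, the bound of Theorem \ref{T:main} is the same for $\tilde f$ as for $f$. For a given window, Theorems \ref{T:main} and \ref{T:lower} therefore match up to the $\ve$-enlargement and a constant factor in $n$, and this factor does not depend on $\alpha$.

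If $J$ windows have weights of order $1/J$, Theorem \ref{T:main} localizes their modes simultaneously with $u$ of order $\log(eJ/\alpha)$. The term $\log J$ is necessary.

\begin{theorem}\label{T:many}
Let (A) hold with $h=f$ on disjoint windows $W_1,\dots,W_J$, with associated quantities $H_j$ and $I_j$. Let $L^{(j)}\subset W_j$ be a level set of positive volume at a level $t_j\ge H_j/2$ with $8nI_j(t_j,H_j)\le\log J$. Suppose that $\PP_g(\bigcup_jM(g,W_j)\subset\tilde M)\ge1-\alpha$ for all densities $g$. Then
\[
\PP_f\big(L^{(j)}\subset\tilde M\text{ for some }j\big)\ge1-\alpha-J^{-1/4}.
\]
\end{theorem}

\subsection{Examples and limitations}

\begin{example}
(1) \emph{Anisotropic modes.} Suppose that $c_1\Phi\le f(x_0)-f\le c_2\Phi$ near $x_0$, where $c_1>0$ and $\Phi(y)=\max_i|\langle y-x_0,\xi_i\rangle|^{\beta_i}$ for an unknown orthonormal basis and unknown $\beta_i>0$. On a small window around $x_0$, (A) holds with $h=f(x_0)-c_1\Phi$. We have $V(H-\zeta)\asymp\zeta^\nu$ with $\nu=\sum_i1/\beta_i$. Taking $s=H-\zeta/2$ in Definition \ref{D:crit} shows that the critical depth $\zeta$ is $O(n^{-1/(2+\nu)})$. Hence $\hat M(W)$ has width
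\[
O_\PP\big(n^{-1/(\beta_i(2+\nu))}\big)\quad\text{in direction }\xi_i .
\]
Theorem \ref{T:lower}(ii), applied with $f=h$, shows that all these widths are optimal.

(2) \emph{A bump on a plateau.} Let $f=H$ on a convex body of volume $v$ inside $W$, and $f=H-\Delta\ge H/2$ on the rest of $W$. Then $L(m,u)=W$ if and only if $m\Delta^2v/H\le u+\log(|W|/v)$. Here the logarithm familiar from scan statistics cannot be avoided.
\end{example}

\begin{remark}
(1) Convexity in (A) cannot be replaced by the mere requirement that $x_0$ is a mode. Let $W$ be the unit disc and $f=1/\pi$ on its left half. Cut the right half into $m$ pairs of equal sectors, and let $f=(1\pm\frac12)/\pi$ there, with opposite signs within each pair. With $f(0)=3/(2\pi)$, the origin is a mode. For large $n$, Definition \ref{D:crit} with $h=f$ gives a subset of the right half, for every $m$. For random signs, however, the $\chi^2$-divergence of the sample from a uniform sample is at most $\cosh(n/(4m))^m-1$, which tends to $0$ as $m\to\infty$. As in the proof of Theorem \ref{T:lower}, every honest set then covers, for some choice of signs, an expected fraction $1-\alpha-o(1)$ of the whole disc.

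(2) The results are of a theoretical nature. The constants are not optimized, no efficient algorithm is claimed, and Theorem \ref{T:main} does not cover poles of $f$.
\end{remark}

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep2pt}
\item Arias-Castro, E., Cand\`es, E.~J., Helgason, H. and Zeitouni, O. (2008). Searching for a trail of evidence in a maze. \emph{Ann. Statist.} 36, 1726--1757.
\item Arias-Castro, E., Qiao, W. and Zheng, L. (2022). Estimation of the global mode of a density: minimaxity, adaptation, and computational complexity. \emph{Electron. J. Stat.} 16; arXiv:2104.07870.
\item Cai, T.~T., Chen, R. and Zhu, Y. (2023). Estimation and inference for minimizer and minimum of convex functions: optimality, adaptivity and uncertainty principles. arXiv:2305.00164.
\item Chernoff, H. (1964). Estimation of the mode. \emph{Ann. Inst. Statist. Math.} 16, 31--41.
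\item Dasgupta, S. and Kpotufe, S. (2014). Optimal rates for $k$-NN density and mode estimation. \emph{Adv. Neural Inf. Process. Syst.} 27.
\item Davies, P.~L., Kovac, A. and Meise, M. (2009). Nonparametric regression, confidence regions and regularization. \emph{Ann. Statist.} 37, 2597--2625.
\item Donoho, D.~L. (1988). One-sided inference about functionals of a density. \emph{Ann. Statist.} 16, 1390--1420.
\item Doss, C.~R. and Wellner, J.~A. (2019). Inference for the mode of a log-concave density. \emph{Ann. Statist.} 47; arXiv:1611.10348.
\item D\"umbgen, L. and Walther, G. (2008). Multiscale inference about a density. \emph{Ann. Statist.} 36, 1758--1785.
\item Eckle, K., Bissantz, N. and Dette, H. (2017). Multiscale inference for multivariate deconvolution. \emph{Electron. J. Stat.} 11, 4179--4219.
\item Eckle, K., Bissantz, N., Dette, H., Proksch, K. and Einecke, S. (2018). Multiscale inference for a multivariate density with applications to X-ray astronomy. \emph{Ann. Inst. Statist. Math.} 70; arXiv:1604.04405.
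\item Genovese, C.~R., Perone-Pacifico, M., Verdinelli, I. and Wasserman, L. (2016). Non-parametric inference for density modes. \emph{J. R. Stat. Soc. B} 78, 99--126.
\item Henneuse, H. (2024). Persistence-based modes inference. arXiv:2407.15449.
\item John, F. (1948). Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R.~Courant}, 187--204. Interscience.
\item Klemel\"a, J. (2005). Adaptive estimation of the mode of a multivariate density. \emph{J. Nonparametr. Stat.} 17, 83--105.
\item Lepski, O.~V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.
\item McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.
\item Paul, M. and Kuchibhotla, A.~K. (2025). Finite sample valid confidence sets of mode. arXiv:2503.23711.
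\item Rubin, D., Dudoit, S. and van der Laan, M. (2006). A method to increase the power of multiple testing procedures through sample splitting. \emph{Stat. Appl. Genet. Mol. Biol.} 5.
\item Tsybakov, A.~B. (1990). Recursive estimation of the mode of a multivariate distribution. \emph{Probl. Inf. Transm.} 26, 31--37.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\end{list}}

\section{Proofs}\label{sec5}

We use two standard results. First, every convex body $S$ contains an ellipsoid $E$ with $S\subset E[d]$ [John (1948)]. Second, let $P_m$ be the empirical measure of $m$ independent observations from any law $P$ on $\R^d$. Then there is $\kappa_0=\kappa_0(d)$ with
\begin{equation}\label{vc}
\PP\Big(\sqrt m\sup_{A\text{ ellipsoid}}|P_m(A)-P(A)|\ge\kappa_0+y\Big)\le e^{-2y^2}\qquad(y\ge0).
\end{equation}
This follows from the expectation bound for Vapnik--Chervonenkis classes [Vershynin (2018), Theorem 8.3.23] and the bounded differences inequality [McDiarmid (1989)].

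\subsection{Proofs of Theorems \ref{T:band} and \ref{T:level}}

Let $q=2(2d)^d\ge4$ and $B=B(0,1)$.

\begin{lemma}\label{L:geo}
\begin{itemize}
\item[(i)] $\rho$ is a metric. For every ellipsoid $D$ there is $G\in\cE$ with $D[1/3]\subset G\subset D$. We fix one and denote it by $G(D)$.
\item[(ii)] At most $(1+4e^{2t})^{d(d+1)}$ members of $\cE$ lie within distance $t$ of a given ellipsoid.
\item[(iii)] If two ellipsoids of volume at least $v$ lie in a convex body $S$, their distance is at most $\log(2d|S|/v)$.
\item[(iv)] Let $S$ be a convex body. Then $|S^\ve|\le(3d)^d|S|$ for $\ve\le1$. If $S'$ is a convex body with $|S'|\le|S|/q$, then $S\setminus S'$ contains an ellipsoid of volume at least $(4d)^{-d}|S|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $s_E,s_G$ be the support functions of $E,G$ about their centres, and let $z$ be the difference of the centres. Then $E\subset G[t]$ is equivalent to $|\langle z,\cdot\rangle|+s_E\le ts_G$. So $E\subset G$ implies $E[t]\subset G[t]$ for $t\ge1$, which gives the triangle inequality. Now take $E=D[2/3]$. By maximality of $\cE$, some $G\in\cE$ satisfies
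\[
|\langle z,\cdot\rangle|+s_E\le\tfrac32s_G,\qquad|\langle z,\cdot\rangle|+s_G\le\tfrac32s_E .
\]
The second inequality says $G\subset D$. Adding the two with weights $\frac45$ and $\frac15$ gives $E[1/2]\subset G$.

(ii) By affine invariance, let the given ellipsoid be $B$. An ellipsoid within distance $t$ equals $T(B)$ for an affine map with $\|T\|:=\sup_B\|T(\cdot)\|\le e^t$, and its semi-axes are at least $e^{-t}$. Two such ellipsoids with $\|T-T'\|\le e^{-t}/2$ have distance at most $\log(3/2)$. The claim is now the volume bound for packings in a normed space of dimension $d(d+1)$.

(iii) Let one of the ellipsoids be $B$, and let $0\ne y\in S$. Then $S$ contains the cone with apex $y$ over $B\cap y^\perp$, whose volume is at least $\|y\||B|/(2d)$. Hence $S\subset B[2d|S|/v]$. The same holds for the other ellipsoid.

(iv) We may assume $B\subset S\subset B[d]$. Then $S^\ve\subset B[3d]$. Since $|S'|<|B[1/2]|$, there is $z\in B[1/2]\setminus S'$. Some closed half-space with $z$ on its boundary misses $S'$. Its intersection with $B(z,1/2)\subset S$ contains a ball of radius $1/4$.
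\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:band}}]
Fix a chain $(G_1,\dots,G_J)$ and put $N_j=N(G_j)$, $\mu_j=nf(G_j)$,
\[
Z_j=\big|\sqrt{N_j}-\sqrt{\mu_j}\big|,\qquad
Y_j=\sqrt{N_j}\,\sup_{A\subset G_j}\Big|\frac{N(A)}{N_j}-\frac{f(A)}{f(G_j)}\Big| ,
\]
with $Y_j=0$ if $N_j=0$. Then $\delta_{G_j}(N,nf)\le Y_j/2+\sqrt2Z_j$. Members with $\mu_j=0$ contribute nothing, almost surely.

Since the $G_j$ are disjoint, $\EE\exp(\sum s_jN_j)\le\exp(\sum\mu_j(e^{s_j}-1))$ for all real $s_j$. Fix $z_j\ge0$ and a sign for each $j$, and consider the event that $\pm(\sqrt{N_j}-\sqrt{\mu_j})\ge z_j$ for all $j$. It is empty unless all $m_j:=\sqrt{\mu_j}\pm z_j$ are non-negative. Take $e^{s_j}=m_j/\sqrt{\mu_j}$, treating $m_j=0$ as a limit. On the event we have $s_jN_j\ge s_jm_j^2$, and $s\ge1-e^{-s}$ gives $\mu_j(e^{s_j}-1)-s_jm_j^2\le-z_j^2$. By Markov's inequality the event has probability at most $\exp(-\sum z_j^2)$.

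Given the counts $N_j$, the $Y_j$ are independent and obey \eqref{vc}. Let $\mathbf Z\in\mathbb N_0^{2J}$ have the entries $\lfloor(Y_j-\kappa_0)_+\rfloor$ and $\lfloor Z_j\rfloor$. We have shown that $\PP(\mathbf Z=\mathbf z)\le2^Je^{-\|\mathbf z\|^2}$. Since $\sum_{i\ge0}e^{-i^2/2}<2$,
\[
\PP(\|\mathbf Z\|^2\ge2T)\le8^Je^{-T}\qquad(T>0).
\]
Take $T=a\len(E,\gamma)+u$ and sum over all chains. The total is at most
\[
e^{-u}\sum_{J\ge1}\Big(8e^{-a}\sup_F\sum_{G\in\cE}e^{-a\rho(F,G)}\Big)^J ,
\]
where the supremum is over all ellipsoids. By Lemma \ref{L:geo}(ii), this is at most $e^{-u}$ for large $a=a(d)$. Outside the exceptional event, every chain satisfies
\[
\delta_\gamma(N,nf)^2\le J\big((\kappa_0+1)^2+8\big)+16\big(a\len(E,\gamma)+u\big).
\]
As $J\le\len(E,\gamma)$, the theorem follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:level}}]
The anchors depend only on the first half of the sample, and $\sum\omega_i\le1$. Applying Theorem \ref{T:band} conditionally gives $\PP(f\in\hat\cF)\ge1-\alpha$. All assertions hold on this event.
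\end{proof}

\subsection{Further results}\label{sec52}

If $A\subset G$ is an ellipsoid and $\delta=\delta_G(\mu,\nu)$, then
$|\mu(G)+\mu(A)-\nu(G)-\nu(A)|\le\delta(2\sqrt{2\mu(G)}+\delta)$. Using this also for $A=G$, we obtain
\begin{equation}\label{dev}
|\mu(A)-\nu(A)|\le5\sqrt{\mu(G)}\,\delta+2\delta^2 .
\end{equation}
For a point $x$ and $\theta\in(0,1)$ write $y^x=x+\theta(y-x)$ and $D^x=\{y^x:y\in D\}$.

\begin{lemma}\label{L:comp}
Let $D$ be an ellipsoid, and let $\phi,\psi\ge0$ be integrable on $D\cup D^x$, with $\phi\le H$ there. Let $0\le\Delta\le H$. Suppose that, for one choice of sign and almost all $y\in D$,
\[
\pm\big(\phi(y)-\phi(y^x)\big)\ge\Delta,\qquad\pm\big(\psi(y)-\psi(y^x)\big)\le0 .
\]
Then $n|D|\Delta^2/H\le C(d,\theta)\big(\delta_{G(D)}(n\phi,n\psi)^2+\delta_{G(D^x)}(n\phi,n\psi)^2\big)$.
\end{lemma}

\begin{proof}
Let $A=D[1/3]$, so that $A\subset G(D)$ and $A^x\subset G(D^x)$. Integration over $A$ gives
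\[
\Delta|A|\le|\phi(A)-\psi(A)|+\theta^{-d}|\phi(A^x)-\psi(A^x)| .
\]
Let $\delta$ be the larger of the two discrepancies. By \eqref{dev}, $n\Delta|D|$ is at most a constant times $\max(\sqrt{nH|D|}\,\delta,\delta^2)$. In both cases the claim follows, since $\Delta\le H$.
\end{proof}

For the rest of this subsection we work under the assumptions of Theorem \ref{T:main}. Put
\[
p=\lceil\max(2\lambda,1+1/\ve)\rceil,\qquad\theta=1/p,\qquad w=\lceil u\rceil\le2u,\qquad C=6qQ .
\]
The constants $c\ge1$, $b\in\mathbb N$ and $Q\ge\max(c,\lambda)$ are chosen at the end. The constants in $\lesssim$, and $\kappa_1,\kappa_2,\kappa_3\ge1$, depend only on $d,\lambda,\ve$. In particular, \emph{they do not depend on $c$, $b$ or $Q$}.

Let $t^*$ be the smallest $(n/C,u)$-hidden level and $L=L_{t^*}$. We may assume $L\ne W$, so $t^*>0$. For each $t<t^*$ there is $s>t$ with $V(s)>0$ and
\begin{equation}\label{vis}
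nI(t,s)\ge C\Big(u+\log\frac{V(t)}{V(s)}\Big).
\end{equation}
The function $V$ is non-increasing and left-continuous, and $I(t,s)\le HV(t)$. Hence
\begin{equation}\label{mass}
nH|L|\ge Cu .
\end{equation}
Moreover, \eqref{vis} also holds for $t=t^*$ and a suitable $s$. To see this, let $t\uparrow t^*$ and take an accumulation point of the corresponding $s$. The values $V(s)$ stay away from zero by \eqref{vis}, $I$ is continuous, and $V$ is upper semicontinuous.

We now discretize the peak by volume. Let $\tau(v)=\max\{t\in[0,H]:V(t)\ge v\}$ and $v_k=q^{-k}|L|$. Let $k_0<0$ be the largest integer with $v_{k_0}\ge|W|$. Put $t_0=t^*$, and $t_k=\tau(v_k)$ for all other $k>k_0$. This sequence is non-decreasing. There are convex bodies $W=S_{k_0}\supset S_{k_0+1}\supset\cdots$, all containing $x_0$, with $S_0=L$ and
\[
|S_k|=v_k,\qquad\{h>t_k\}\subset S_k\subset L_{t_k}\qquad(k>k_0).
\]
Indeed, intersect $L_{t_k}$ with the smallest closed Euclidean neighbourhood of the convex set $\{h>t_k\}\cup\{x_0\}$ for which the intersection has volume $v_k$. This is possible because $|\{h>t_k\}|\le v_k\le V(t_k)$. For $j\ge k>k_0$ define
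\[
\Sigma(k,j)=\sum_{i=k+1}^ja_i,\qquad a_i=\frac nH\,v_i(t_i-t_{i-1})^2 .
\]
We have
\begin{equation}\label{layers}
(\min(h,t_j)-t_k)_+\le\sum_{i=k+1}^j(t_i-t_{i-1})\mathbf 1_{S_{i-1}} .
\end{equation}
Squaring, integrating and using $q\ge4$ gives
\begin{equation}\label{hardy}
nI(t_k,t_j)\le q\sum_{i,i'=k+1}^j\sqrt{a_ia_{i'}}\,q^{-|i-i'|/2}\le3q\,\Sigma(k,j).
\end{equation}

The next lemma finds a scale at which the coarser part of the peak carries much information and the finer part carries little.

\begin{lemma}\label{L:index}
There is $k^*\ge1$ such that
\begin{align}
\Sigma(k^*,j)&\le c(j-k^*)&&(j\ge k^*),\label{fwd}\\
\Sigma(k,k^*)&\ge Q(u+|k|)+ck^*&&(k_0<k\le0).\label{bwd}
\end{align}
\end{lemma}

\begin{proof}
Since $a_i\le nHv_i$, the function $j\mapsto\Sigma(0,j)-cj$ has a maximizer $k^*$ among the integers $j\ge0$. This gives \eqref{fwd}.

Let $k_0<k\le0$. Take $s$ from \eqref{vis} for $t=t_k$, and let $j>k$ be minimal with $v_j<V(s)$. Then $t_j\ge s$ and $\log(V(t_k)/V(s))\ge j-k-1$. By \eqref{hardy},
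\[
\Sigma(k,j)\ge\frac C{3q}(u+j-k-1)\ge Q(u+j-k).
\]
If $j\le0$, repeat the step from $j$ and add the inequalities. We arrive at some $j\ge1$ with $\Sigma(k,j)\ge Q(u+j-k)$. As $Q\ge c$,
\[
\Sigma(k,k^*)-ck^*\ge\Sigma(k,j)-cj\ge Q(u+|k|).
\]
This is \eqref{bwd}. The case $k=0$ shows that $k^*\ge1$.
\end{proof}

Let $S_i'=x_0+(S_i-x_0)/(2\lambda)\subset S_i$. By (A), $f\ge t_i$ on $S_i'$. By Lemma \ref{L:geo}(iv) there are ellipsoids $D_i\subset S_i'\setminus S_{i+1}'$ with $|D_i|\gtrsim v_i$, for $i>k_0$. They are pairwise disjoint. The non-random ellipsoid
\[
E^*=G(D_{k^*})
\]
is the anchor one would choose if $f$ were known.

\begin{lemma}\label{L:power}
Let $k_0<k\le0$ and $x\in(W\cap S_{k-1}^\ve)\setminus S_k^\ve$. Let $g\ge0$ be integrable with $g(y^x)\ge g(y)$ for almost all $y\in W$, and let $\sigma\in[0,2nH]$ be constant. Then there is a chain $\gamma$ in $W$ with
\[
\len(E^*,\gamma)\lesssim k^*+|k|,\qquad\Sigma(k,k^*)\lesssim\delta_\gamma(nf+\sigma,ng+\sigma)^2 .
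\]
\end{lemma}

\begin{proof}
Let $k<i\le k^*$ and $y\in D_i\subset S_k$. If $y^x$ were in $S_k$, then $x=y^x+(y^x-y)/(p-1)$ would be in $S_k^\ve$. So $f(y^x)\le t_k\le t_{i-1}$, while $f(y)\ge t_i$. We apply Lemma \ref{L:comp} to $\phi=f+\sigma/n\le3H$ and $\psi=g+\sigma/n$, and sum over $i$. This gives the second claim for one of the two chains
\[
\big(G(D_{k^*}),\dots,G(D_{k+1})\big),\qquad\big(G(D_{k^*}^x),\dots,G(D_{k+1}^x)\big).
\]
Both lie in $W$. Their members with indices $i+1$ and $i$ have volume $\gtrsim v_i$ and lie in $S_i$ or $S_i^x$, respectively. By Lemma \ref{L:geo}(iii), consecutive members are therefore at distance $\lesssim1$. The first chain starts at $E^*$. The first member of the second chain and $E^*$ both lie in $S_{k-1}^\ve$ and have volume $\gtrsim v_{k^*}$. By Lemma \ref{L:geo}(iii),(iv), their distance is $\lesssim k^*+|k|$.
\end{proof}

Let $\Omega'$ be the event that $nf(W)/2\le N'(W)\le2nf(W)$ and
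\begin{equation}\label{first}
\delta_\gamma(N',nf)^2\le\kappa(\len(E^*,\gamma)+u)\quad\text{for all chains }\gamma .
\end{equation}
By (A) and \eqref{mass}, $nf(W)\ge Cu/\lambda\ge16u$. Chernoff's inequality and Theorem \ref{T:band} thus give $\PP(\Omega')\ge1-2e^{-u}$. On $\Omega'$, the constant $\sigma$ of Definition \ref{D:flat} satisfies $nH/(2\lambda)\le\sigma\le2nH$.

\begin{lemma}\label{L:flat}
There is $\kappa_1$ such that, if $b\ge\kappa_1c$, then $E^*$ is plausibly flat on the event $\Omega'$.
\end{lemma}

\begin{proof}
We verify Definition \ref{D:flat} for $g=\min(f,t_{k^*})$, taking $x_0=0$.

Let $x\in E^*$, $y\in W$ and $t=g(y)$. Then $x=z/(2\lambda)$ with $z\in S_{k^*}$, and $0,y,z$ all belong to $L_t$. Since $\lambda\theta\le1/2$, the point $\lambda y^x=\frac{1-\theta}2z+\lambda\theta y$ belongs to $L_t$ too. By (A), $f(y^x)\ge t$, and so $g(y^x)\ge g(y)$. This is (i).

For (ii), let $\gamma$ be a chain in $W$, $\ell=\len(E^*,\gamma)$ and $j=k^*+\lceil d\ell\rceil$. Every $G\in\gamma$ satisfies $|G|\ge e^{-d\ell}|E^*|\gtrsim v_j$ and
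\[
\delta_G(nf+\sigma,ng+\sigma)^2\le\frac{n^2(f(G)-g(G))^2}{\sigma|G|}\le\frac{2\lambda n}{H|G|}\Big(\int_G(h-t_{k^*})_+\Big)^2 .
\]
We split $(h-t_{k^*})_+=(\min(h,t_j)-t_{k^*})_++(h-t_j)_+$ and sum over the disjoint sets $G$. By the Cauchy--Schwarz inequality, \eqref{hardy} and \eqref{fwd}, the first part contributes $\lesssim nI(t_{k^*},t_j)\lesssim c\ell$.

As in \eqref{layers}, $(h-t_j)_+\le\sum_{i>j}(t_i-t_{i-1})\mathbf 1_{S_{i-1}}$ almost everywhere. Also $a_i\le c(i-k^*)$ for $i>k^*$, by \eqref{fwd}. So the second part contributes at most a constant times
\[
\frac n{Hv_j}\Big(\sum_{i>j}(t_i-t_{i-1})v_{i-1}\Big)^2=q^2\Big(\sum_{i>j}\sqrt{a_i}\,q^{-(i-j)/2}\Big)^2\lesssim c(j-k^*)\lesssim c\ell .
\]
Together with \eqref{first}, this gives $\delta_\gamma(N'+\sigma,ng+\sigma)^2\lesssim c(\ell+w)$.
\end{proof}

\begin{lemma}\label{L:pilot}
There is $\kappa_2$ such that, if $b\ge\kappa_1c$ and $Q\ge2\kappa_2b$, then $\hat E=\hat E(W,p,b,w)$ satisfies $\rho(\hat E,E^*)\lesssim k^*$ on $\Omega'$.
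\end{lemma}

\begin{proof}
By Lemma \ref{L:flat}, $\hat E$ is plausibly flat and $|\hat E|\ge|E^*|\gtrsim v_{k^*}$. If $\hat E\subset S_0^\ve$, the claim follows from Lemma \ref{L:geo}(iii),(iv).

Otherwise, let $k\in(k_0,0]$ be minimal with $\hat E\not\subset S_k^\ve$. Then $\hat E\subset S_{k-1}^\ve$, and the same lemma gives $\rho(\hat E,E^*)\lesssim k^*+|k|$. Take $x\in\hat E\setminus S_k^\ve$ and a function $g$ as in Definition \ref{D:flat} for $\hat E$. For the chain of Lemma \ref{L:power}, the triangle inequality yields
\[
\Sigma(k,k^*)\lesssim\kappa\big(\len(E^*,\gamma)+u\big)+b\big(\len(E^*,\gamma)+\rho(\hat E,E^*)+w\big).
\]
Hence $\Sigma(k,k^*)\le\kappa_2b(k^*+|k|+u)$ for some $\kappa_2$. By \eqref{bwd} and $Q\ge2\kappa_2b$, this forces $|k|\le k^*$, and the claim follows.
\end{proof}

\subsection{Proofs of Theorems \ref{T:main} and \ref{T:rate} and of Corollary \ref{C:all}}

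\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
Let $b$ and $Q$ satisfy the conditions of Lemma \ref{L:pilot}. We work on the event $\Omega'\cap\{f\in\cF(E^*,u)\}$, which has probability at least $1-3e^{-u}$. The weight $\omega$ of $\hat E$ satisfies $\log(1/(\alpha\omega))\lesssim u+b$. By Lemma \ref{L:pilot} and the triangle inequality, every $g\in\hat\cF$ and every chain satisfy
\[
\delta_\gamma(nf,ng)^2\lesssim\len(E^*,\gamma)+k^*+u+b .
\]
Suppose that some $g\in\hat\cF$ has a mode $x\notin L^\ve=S_0^\ve$ on $W$. Let $k\in(k_0,0]$ be minimal with $x\notin S_k^\ve$. Then \eqref{bwd} and Lemma \ref{L:power} with $\sigma=0$ give, for some $\kappa_3$,
\[
Q(u+|k|)+ck^*\le\Sigma(k,k^*)\le\kappa_3(k^*+|k|+u+b).
\]
Now choose $c=\kappa_3$, then $b=\lceil\kappa_1c\rceil$, and then $Q=\max\{\lambda,2\kappa_2b,\kappa_3(b+2)\}$. Since $u\ge1$, the last display is impossible. Thus $\hat M(W)\subset L^\ve$.
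\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:rate}}]
Let $x_0=0$ and fix a large $u$. In this proof, constants may also depend on $f$, $W$, $\alpha$ and $u$.

(i) Put $\lambda=2\exp(\pi/\tan\vp_0)$. There is $c_1>0$ such that, near $0$,
\begin{equation}\label{gap}
f(y)\ge f(z/2)\ge f(z)+c_1\|z\|^\beta\qquad\text{if }\lambda\|y\|\le\|z\|,
\end{equation}
where for $d=1$ we also require $yz\ge0$. The second inequality follows from (B$_\beta$) along the ray through $z$, and so does the first if $d=1$ or $y=0$. Otherwise, join $y$ to $z/2$ by a planar logarithmic spiral which turns by an angle of at most $\pi$. Its tangent makes an angle of at most $\vp_0$ with the radial direction, so $f$ decreases along it.

Let $W$ be so small that it lies in the interior of the region where (B$_\beta$) and \eqref{gap} hold, and that $f\ge f(0)/2$ on $W$. Then $0\in M(f,W)$. Condition (A) holds with $h=f$ for $d=1$, and with
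\[
h(y)=\max\{f(z):z\in W,\ \|z\|\ge\|y\|\}\qquad\text{for }d\ge2 .
\]
In the second case the level sets are intersections of $W$ with balls about $0$.

We apply Theorem \ref{T:main} with $\ve=1$. Let $R=\max_{y\in L}\|y\|$. In both cases this maximum is attained at some $z$ with $f(z)\ge t^*$. Suppose $R>0$, and put $s=t^*+c_1R^\beta$. By \eqref{gap}, $z/2\in L_s$, and hence $V(s)\gtrsim R^d\gtrsim V(t^*)$. Since $t^*$ is hidden,
\[
nR^{2\beta+d}\lesssim nI(t^*,s)\lesssim1 .
\]
So $R\lesssim r_n$. As $u$ is arbitrary, (i) follows.

(ii) Let $B_n=B(0,r_n)$. We first show that, for large $n$ and with probability at least $1-2e^{-u}$, some anchor of weight $\gtrsim1$ is at distance $\lesssim1$ from $B_n$.

Suppose that $f(0)-f(y)=O(\|y\|^\beta)$. By (i), $|L|\lesssim r_n^d$, and some $y\in W\setminus L$ has $\|y\|\lesssim r_n$. Thus $H-t^*\le H-f(y)\lesssim r_n^\beta$. By \eqref{bwd},
\[
Qu+ck^*\le\Sigma(0,k^*)\le\frac nH|L|(H-t^*)^2\lesssim|L|/r_n^d\lesssim1 .
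\]
So $k^*\lesssim1$ and $|E^*|\gtrsim r_n^d$. Lemmas \ref{L:geo}(iii) and \ref{L:pilot} give $\rho(\hat E,B_n)\lesssim1$ on $\Omega'$.

Suppose instead that $\beta=2$, and that \eqref{first} holds with $B_n$ in place of $E^*$. Let the centre of $\hat B=\hat B(W)$ have norm $Tr_n$, and assume $T\ge3\lambda+1$. Choose a ball $B'\subset B(0,3r_n)$ of radius $r_n$ with rational centre. For $d=1$, take it on the same side of $0$ as $\hat B$. By \eqref{gap},
\[
nf(B')-nf(\hat B)\gtrsim nr_n^{d+2}T^2=T^2r_n^{-2}.
\]
We apply \eqref{dev} with $G(\hat B[3])$ and $G(B'[3])$, and use $\sqrt{nr_n^d}=r_n^{-2}\ge1$. This gives $|N'(A)-nf(A)|\lesssim r_n^{-2}\log T$ for $A=\hat B$ and $A=B'$. Since $N'(\hat B)\ge N'(B')$, we obtain $T^2\lesssim\log T$. Hence $T\lesssim1$ and $\rho(\hat B,B_n)\lesssim1$.

Now assume in addition that $f\in\cF(B_n,u)$. The total probability is at least $1-3e^{-u}$, and
\begin{equation}\label{single}
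\delta_G(nf,ng)^2\lesssim1+\rho(B_n,G)\qquad\text{for all }g\in\hat\cF,\ G\in\cE .
\end{equation}
Let $K$ be a wedge as in (ii), with $r_0$ small, and take $\theta=1/2$. By John's theorem, the part of $K$ with $\langle y-x,\xi\rangle\ge l/2$ contains an ellipsoid $D$ with $|D|\gtrsim l^d\vp^{d-1}$. Every $z\in K$ satisfies $r\le\|z\|\le(1+\sqrt d)r$ and $\mathrm{angle}(z-x,z)\le\vp_0$. Hence (B$_\beta$) gives $f(y^x)-f(y)\gtrsim r^{\beta-1}l$ on $D$. If some $g\in\hat\cF$ is increasing on $K$, then Lemma \ref{L:comp}, \eqref{single} and Lemma \ref{L:geo}(iii) yield
\[
n\,l^{d+2}\vp^{d-1}r^{2\beta-2}\lesssim1+\log\frac r{r_n}+\log\frac r{l\vp}.
\]
The left side equals that of \eqref{wedge}. For large $C$ this is a contradiction, so the hypothesis is rejected.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:all}}]
Choose windows $W_j$ around the $x_j$ as in Theorem \ref{T:rate}(i), with diameter at most $r$. Then $\hat M_r\cap W_j\subset\hat M(W_j)$. It remains to exclude the compact set $S'=S\setminus\bigcup_j\operatorname{int}W_j$.

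No point of $S'$ lies in $M_r$. By continuity, each such point has a bounded neighbourhood $U$ with the following property. For some ball $D$, some $\theta\in(0,1)$ and some $\Delta>0$, all $x\in U$ satisfy $D\subset B(x,r)$ and $f(y)-f(y^x)\ge\Delta$ on $D$. Finitely many such $U$ cover $S'$. Suppose that $\hat M_r$ meets $S'$. By Lemma \ref{L:comp}, $\delta_G(nf,ng)^2\gtrsim n$ for some $g\in\hat\cF$ and some $G$ in a fixed finite subset of $\cE$.

On the other hand, $\rho(\hat B(W),G)=O(\log n)$ for any fixed window $W$. By Theorem \ref{T:band} and the triangle inequality, $\sup_{g\in\hat\cF}\delta_G(nf,ng)^2=O_\PP(\log n)$. So $\hat M_r\cap S'=\emptyset$ with probability tending to one.
\end{proof}

\subsection{Proofs of the results of Section \ref{sec4}}

\begin{proof}[\textbf{Proof of Theorem \ref{T:lower}}]
Let $L=L_t$ be the level set in question, where in (i) $t$ is the smallest hidden level. We may assume $|L|>0$. Let $g=f$ outside $L$, and $g=f(L)/|L|\ge\max(t,H/\lambda)$ on $L$.

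For $x\in L$ and $a>0$, the density proportional to $g+a(\operatorname{diam}L-\|\cdot-x\|)\mathbf 1_L$ has closed convex level sets on $W$, and $x$ is its only maximizer there. Letting $a\to0$ gives $\PP_g(x\notin\tilde M)\le\alpha$.

Put $\vartheta=100\lambda/C=\eta^2/3$. It suffices to find a mixture $\bar\PP$ of laws $\PP_{\tilde f}$, with $\tilde f$ as required, such that
\begin{equation}\label{chi}
1+\chi^2(\bar\PP,\PP_g)\le e^{\vartheta u}.
\end{equation}
Indeed, convexity then gives $\alpha\chi^2\le\alpha\vartheta e^u=e\vartheta\le\eta^2$. By the Cauchy--Schwarz inequality, $\bar\PP(x\notin\tilde M)\le\alpha+\sqrt{\alpha\chi^2}\le\alpha+\eta$. Integrating over $x\in L$ gives \eqref{low} for some component of the mixture.

If two densities $f_1,f_2$ equal $f$ outside $L$, then
\begin{equation}\label{overlap}
\int\frac{f_1f_2}g=1+\int_L\frac{(f_1-g)(f_2-g)}g\le1+\frac\lambda H\int_L|f_1-t|\,|f_2-t| .
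\end{equation}
Here we used that $f_1-t$ and $f_2-t$ have the same mean $g-t$ on $L$.

(ii) For $\bar\PP=\PP_f$, \eqref{overlap} gives $1+\chi^2\le\exp(2n\lambda I(t,H))\le e^{\vartheta u}$.

(i) Let $\phi(y)=|\{z\in L:z_1\le y_1\}|/|L|$ for $y\in L$. The preimage under $\phi$ of a closed subinterval of $[0,1]$ of length $v$ is closed and convex, with volume $v|L|$. Let $U$ be uniform on $[0,1]$, and let $T_U(2^{-i})$ be the closed dyadic interval of length $2^{-i}$ containing $U$. Interpolating the end points linearly defines nested intervals $T_U(v)$ of length $v$, with $T_U(0)=\{U\}$. Let $f_U=f$ outside $L$, and
\[
f_U(y)=\max\big\{s\in[t,H]:\ \phi(y)\in T_U(V(s)/|L|)\big\}\qquad(y\in L).
\]
The level sets of $f_U$ on $W$ are closed and convex with volumes $V(s)$. In particular, $f_U$ is a density. Let $\bar\PP=\EE\,\PP_{f_U}$.

Put $\psi_U=f_U-t$ on $L$, and $\zeta_i=\tau(2^{-i}|L|)-t$, with $\tau$ as in Section \ref{sec52}. Outside $\phi^{-1}(T_U(2^{-i}))$ we have $\psi_U\le\zeta_i$. Since $t$ is $(Cn,u)$-hidden,
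\begin{equation}\label{zeta}
\frac{Cn}H\,\zeta_i^2\,2^{-i}|L|\le\frac{Cn}H\int_L\min(\psi_U,\zeta_i)^2\le u+i .
\end{equation}
Let $U'$ be an independent copy of $U$, and let $j\ge1$ be the first index with $T_U(2^{-j})\ne T_{U'}(2^{-j})$. The index $j$ takes the value $i$ with probability $2^{-i}$. Almost everywhere $\min(\psi_U,\psi_{U'})\le\zeta_j$, so
\[
\psi_U\psi_{U'}\le\min(\psi_U,\zeta_j)\min(\psi_{U'},\zeta_j)+\zeta_j(\psi_U-\zeta_j)_++\zeta_j(\psi_{U'}-\zeta_j)_+ .
\]
Moreover, $\int_L(\psi_U-\zeta_j)_+\le\sum_{i>j}\zeta_i2^{-i}|L|$. From \eqref{zeta} we get
\[
\frac{Cn}H\int_L\psi_U\psi_{U'}\le u+j+2\sum_{i>j}\sqrt{(u+j)(u+i)}\,2^{-(i-j)/2}\le10(u+j).
\]
The last step uses $\sqrt{(u+i)/(u+j)}\le1+(i-j)/4$. Now \eqref{overlap} gives $1+\chi^2\le\EE\exp(\vartheta(u+j)/5)$. Since $\EE e^{j/4}\le e$, Jensen's inequality bounds this by $\exp(\vartheta(u+4)/5)\le e^{\vartheta u}$. This is \eqref{chi}.

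(iii) Let $t<H$ be $(C'n,u)$-hidden; the case $t=H$ is covered by (ii). If $t\ge H/(2\lambda)$, take $s=\sqrt{tH}$. Log-concavity then gives $L_s\supset(x_0+L_t)/2$. If $t<H/(2\lambda)$, take $s=3H/(4\lambda)$. Then $H|W|/\lambda\le f(W)\le s|W|+HV(s)$ gives $V(s)\ge|W|/(4\lambda)$. In both cases $V(s)\ge V(t)/a$ and $s-t\ge(H-t)/a$ for some $a=a(d,\lambda)\ge1$. Therefore
\[
C'nI(t,H)\le a^3C'nI(t,s)\le a^3(u+\log a).
\]
With $C'=Ca^3(1+\log a)$, part (ii) applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:many}}]
Let $g_j$ be obtained from $f$ by replacing it on $L^{(j)}$ by its mean value there. Then $L^{(j)}\subset M(g_j,W_j)$. So the event in question has probability at least $1-\alpha$ under $\bar\PP=J^{-1}\sum_j\PP_{g_j}$. We have $\int g_ig_j/f=1$ for $i\ne j$, and $\int g_j^2/f\le1+2I_j(t_j,H_j)$. Hence
\[
\chi^2(\bar\PP,\PP_f)\le J^{-2}\sum_j\exp\big(4nI_j(t_j,H_j)\big)\le J^{-1/2}.
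\]
The total variation distance between $\bar\PP$ and $\PP_f$ is thus at most $J^{-1/4}$.
\end{proof}

\end{document}
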